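# Optimally Sparse Kernel Herding with Blended Pairwise Conditional Gradients

Claude

*Autonomous unpublished manuscript*

## Abstract

The Blended Pairwise Conditional Gradients (BPCG) algorithm of Tsuji, Tanaka, and Pokutta produces very sparse iterates. Its convergence theorem, however, certifies only a primal gap of $O(1/n)$ for an iterate with $n$ atoms, which in kernel herding is the Monte Carlo rate. We prove stronger guarantees for the same algorithm, run with a constant scaling factor $\kappa>2$ in its step selection rule. The primal gap is $o(1/n)$ for every compact set of atoms. It is $O(n^{-1-2\nu/d})$ when the atoms have a $d$-dimensional parametrization of smoothness $\nu$. For kernel herding in a Sobolev space of order $s>d/2$, this gives the minimax optimal error $O(n^{-s/d})$, at every iteration and for every target measure. For $1<\kappa\le2$ this rate holds up to logarithms, while the general theorem is false for $\kappa=1$. For the Gaussian kernel we prove stretched exponential convergence in the number of nodes.

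## 1 Introduction

Conditional gradient methods (Frank and Wolfe, 1956; Levitin and Polyak, 1966) solve
$$\min_{x\in P}f(x)$$
for a smooth convex function $f$ over the convex hull $P$ of a set of *atoms*. They obtain atoms from a *Linear Minimization Oracle (LMO)* and store each iterate as a convex combination of an *active set* of them. Often the size of this set matters more than the number of iterations. In *kernel herding* (Welling, 2009; Chen et al., 2010; Bach et al., 2012), the active atoms are the nodes of a quadrature rule, and each node costs one evaluation of the integrand whenever the rule is used.

Tsuji, Tanaka, and Pokutta (2021), cited below as TTP, designed BPCG for this purpose. Their general theorem bounds the primal gap after $T$ iterations by $4LD^2/T$ in any dimension. For a rule with $n$ nodes, it yields a maximum mean discrepancy (MMD) of $O(n^{-1/2})$. Their experiments show much faster decay: about $n^{-5/4}$ and $n^{-7/4}$ for two Matérn kernels in the plane, which are the optimal rates, and about $\exp(-n^{1/2})$ for the Gaussian kernel. They leave sharper estimates, particularly for sparsity, as the main open direction. We prove such estimates, using the scaling factor that they introduced for sparsity control.

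### Related Work

Without further assumptions, accuracy $\varepsilon$ can require $\Omega(1/\varepsilon)$ atoms (Jaggi, 2013). Faster rates for BPCG on polytopes (TTP; Wirth et al., 2024) involve geometric constants of the polytope. The pivoting method of Besançon et al. (2025) bounds the active set by the dimension plus one. Neither applies to the infinite-dimensional problems considered here.

The existence of better sparse approximations is known, in terms of covering numbers (Makovoz, 1996) and for smoothly parametrized atoms (Siegel and Xu, 2024). The closest algorithmic results are those of Siegel and Xu (2022) and Li and Siegel (2024), who show that the orthogonal greedy algorithm attains such rates. We use their idea that a new atom near the old ones forces a large decrease of the objective. Their algorithm projects exactly onto a linear span, so its coefficients are signed and need not stay bounded in $\ell_1$. BPCG stays feasible, corrects its weights only roughly, and discards atoms, so no orthogonality is available.

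For herding, Tsuji and Tanaka (2021) bound the error of fully corrective weights on given nodes by the square root of an interpolation error. Wirth et al. (2023) obtain MMD $O(1/n)$ for a particular periodic kernel in one dimension. Hayakawa (2026) runs Frank-Wolfe on $n$ independent samples and obtains rates that approach $1/n$. Positive rules can also be built by sampling and compression (Hayakawa et al., 2022). In this way Neumayer et al. (2026) reach the optimal order $n^{-s/d}$, using the singular functions of the kernel. Optimal positive rules are therefore known to exist. To our knowledge, no conditional gradient method was known to find them for general $s$ and $d$.

### Contribution

*Sparsity guarantees for BPCG.* We reduce the bound on the number of atoms at accuracy $\varepsilon$ from $O(1/\varepsilon)$ to $o(1/\varepsilon)$ for compact sets of atoms (Theorem 3.1), and to $O(\varepsilon^{-d/(d+2\nu)})$ for smoothly parametrized atoms (Theorem 3.2). The algorithm does not use the parametrization. The bounds extend to a lazified variant. The iteration bound remains $O(1/\varepsilon)$.

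*Optimal kernel herding.* We prove the rate $n^{-s/d}$ for Matérn kernels (Theorem 4.1). For the Gaussian kernel on a cube, with $d\ge2$ and a density bounded below, the error decays faster than $\exp(-An^{1/d})$ for every $A$ (Theorem 4.2).

*The role of the scaling factor.* Every $\kappa>1$ gives the optimal Sobolev exponent. A planar example shows that Theorem 3.2 fails for the unscaled rule $\kappa=1$ (Proposition 3.8).

## 2 Preliminaries

Let $\mathcal H$ be a real Hilbert space and let $f:\mathcal H\to\mathbb R$ be convex and $L$-smooth. Then (Bauschke and Combettes, 2017, Theorem 18.15)
$$f(y)-f(x)-\langle\nabla f(x),y-x\rangle\ge\frac1{2L}\|\nabla f(y)-\nabla f(x)\|^2. \tag{2.1}$$
Let $V\subset\mathcal H$ be a set of atoms of diameter $D<\infty$ on which the LMO is solvable. Put $P=\overline{\operatorname{conv}}\,V$ and $f^*=\inf_Pf$. Let $N(\rho)$ be the least number of sets of diameter at most $\rho$ that cover $V$.

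Let $I=[0,1]^d$, and let $\mathcal D_j$ be the family of its closed dyadic subcubes of side $2^{-j}$. Write $\Pi_m$ for the polynomials in $d$ variables of degree at most $m$, and $\|\cdot\|_Q$ for the supremum norm on $Q$. For a fixed $m\ge1$, put $e(\psi,Q)=\min_{p\in\Pi_m}\|\psi-p\|_Q$.

We call $V$ *$\nu$-regular with constant $M$*, where $\nu>0$, if $V\subset\varphi(I)$ for a map $\varphi:I\to\mathcal H$ with $\operatorname{diam}\varphi(I)\le M$ and
$$\max_{Q\in\mathcal D_j}e(\langle u,\varphi\rangle,Q)\le M2^{-j\nu}\|u\|\qquad(u\in\mathcal H,\ j\ge0).$$
We call $V$ *strongly $\nu$-regular* if moreover
$$\sum_{Q\in\mathcal D_j}e(\langle u,\varphi\rangle,Q)^2\le M^22^{-2j\nu}\|u\|^2. \tag{2.2}$$

By Taylor's theorem, a map $\varphi$ of Hölder class $C^\nu$ gives $\nu$-regularity. If $\|\langle u,\varphi\rangle\|_{H^s(I)}\le C\|u\|$ with $s>d/2$, then $V$ is strongly $(s-d/2)$-regular with $m=\lceil s\rceil$. Indeed, the Sobolev embedding and the Bramble–Hilbert lemma (Dupont and Scott, 1980) give
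$$e(\psi,Q)\le C2^{-j(s-d/2)}|\psi|_{H^s(Q)}\qquad(Q\in\mathcal D_j),$$
and $\sum_{Q\in\mathcal D_j}|\psi|^2_{H^s(Q)}\le|\psi|^2_{H^s(I)}$.

We use four classical inequalities. Let $Q$ be a cube of side $r$, let $F\subset Q$ have positive measure, and let $p\in\Pi_m$.

- Markov: $\|\partial_ip\|_Q\le2m^2r^{-1}\|p\|_Q$.
- Remez (Brudnyi and Ganzburg, 1973): $\|p\|_Q\le(4d|Q|/|F|)^m\|p\|_F$.
- Nikolskii: $\|p\|_Q\le C_d\,m^{2d}|Q|^{-1}\int_Q|p|$.
- Bernstein: $\|\partial_i\tilde p\|_\infty\le m\|\tilde p\|_\infty$ for a trigonometric polynomial $\tilde p$ of degree at most $m$ in each variable.

The constant $C$ may change from line to line.

## 3 Blended Pairwise Conditional Gradients Algorithm

### 3.1 Algorithm

Algorithm 1 is BPCG with the scaling factor $\kappa\ge1$, called $K_{\mathrm{sc}}$ in Section 3.4 of TTP. We write $\nabla_t=\nabla f(x_t)$ and $h_t=f(x_t)-f^*$. The weight of the atom $v$ in $x_t$ is $c_t(v)$.

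> **Algorithm 1: BPCG with scaling factor $\kappa$ (TTP).** Choose $x_0\in V$ and put $S_0=\{x_0\}$. For $t=0,1,\dots$:
>
> 1. Take $a_t\in\arg\max_{v\in S_t}\langle\nabla_t,v\rangle$, $s_t\in\arg\min_{v\in S_t}\langle\nabla_t,v\rangle$, and $w_t\in\arg\min_{v\in V}\langle\nabla_t,v\rangle$.
> 2. Put $\ell_t=\langle\nabla_t,a_t-s_t\rangle$ and $g_t=\langle\nabla_t,x_t-w_t\rangle$. Stop if $g_t=0$.
> 3. If $\kappa\ell_t\ge g_t$, put $d_t=a_t-s_t$ and $\Lambda_t=c_t(a_t)$ (*pairwise step*). Otherwise put $d_t=x_t-w_t$ and $\Lambda_t=1$ (*FW step*).
> 4. Choose $\lambda_t\in[0,\Lambda_t]$, set $x_{t+1}=x_t-\lambda_td_t$, and update the weights accordingly. Let $S_{t+1}$ be the set of atoms of positive weight.

A pairwise step with $\lambda_t=\Lambda_t$ is a *drop step*. We assume that $\lambda_t$ is chosen in one of two ways:

- by the short-step rule $\lambda_t=\min\{\Lambda_t,\langle\nabla_t,d_t\rangle/(L\|d_t\|^2)\}$;
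- by exact line search, when $f$ is quadratic, as it is in kernel herding.

Remark 3.1 treats line search for other $f$. Both rules give
$$h_t-h_{t+1}\ge\tfrac12\lambda_t\langle\nabla_t,d_t\rangle. \tag{3.1}$$
Convexity gives $g_t\ge h_t$. The selection rule therefore gives
$$\langle\nabla_t,d_t\rangle\ge h_t/\kappa\ \text{ at every step},\qquad \ell_t\le g_t/\kappa\ \text{ at every FW step}. \tag{3.2}$$
Step $0$ is a FW step, so $h_1\le h_0-g_0+LD^2/2$. Also $f^*\le f(w_t)\le f(x_t)-g_t+LD^2/2$. Hence
$$h_t\le LD^2/2\quad\text{and}\quad g_t\le LD^2\qquad(t\ge1). \tag{3.3}$$

### 3.2 Convergence analysis

We begin with arbitrary atoms. The hypothesis $h_{T-1}\ge\varepsilon$ below covers every iterate up to and including the first with primal gap less than $\varepsilon$.

**Theorem 3.1.** For $\kappa\ge1$, Algorithm 1 satisfies $h_T\le4\kappa^2LD^2/T$. If $\kappa>2$ and $h_{T-1}\ge\varepsilon>0$, then for every $\rho>0$,
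$$|S_T|\le N(\rho)+C\,\frac{L\rho^2}{\varepsilon}+C\log\Big(2+\frac{LD^2}{\varepsilon}\Big), \tag{3.4}$$
where $C$ depends only on $\kappa$. In particular, $|S_T|=o(1/\varepsilon)$ as $\varepsilon\to0$ if $V$ is compact.

The first assertion is Theorem 3.1 of TTP with the factor $\kappa$ carried along. The choice $\rho=D$ in (3.4) recovers the sparsity implied by that theorem. Regular atoms give a better exponent.

**Theorem 3.2.** Let $h_{T-1}\ge\varepsilon>0$. Put $\alpha=d/(d+2\nu)$ and $X=2+LM^2/\varepsilon$.

- **Case (A).** If $V$ is $\nu$-regular with constant $M$ and $\kappa>2$, then $|S_T|\le CX^\alpha$. Consequently, for every $T\ge1$,
$$f(x_T)-f^*\le\frac{C\,LM^2}{|S_T|^{1+2\nu/d}}. \tag{3.5}$$
- **Case (B).** If $V$ is strongly $\nu$-regular with constant $M$ and $\kappa>1$, then $|S_T|\le CX^\alpha\log^4X$.

The constants depend only on $\kappa,d,\nu,m$.

The proofs rest on four lemmas. The first replaces the Pythagorean identity of the orthogonal greedy algorithm. Its constant does not depend on the number of steps between $t$ and $t'$.

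**Lemma 3.3.** Let $t<t'$, let step $t'$ be a FW step, and let $h_{t'}>0$. Then
$$\|\nabla_t-\nabla_{t'}\|^2\le10\kappa L\max\{g_t,g_{t'}\}\log\frac{h_t}{h_{t'}}.$$

*Proof.* By (3.1) and (3.2),
$$\lambda_j\le2\kappa\,\frac{h_j-h_{j+1}}{h_j}\le2\kappa\log\frac{h_j}{h_{j+1}}\qquad(t\le j<t').$$
Step $j$ changes the weight vector by at most $2\lambda_j$ in $\ell_1$. Hence $c_{t'}-c_t=\omega(\pi_+-\pi_-)$, where $\pi_\pm$ are probability vectors on $V$, $\pi_+$ is supported in $S_{t'}$, and
$$0\le\omega\le\sum_{j=t}^{t'-1}\lambda_j\le2\kappa\log\frac{h_t}{h_{t'}}.$$
It follows that
$$\langle\nabla_{t'},x_{t'}-x_t\rangle\le\omega\langle\nabla_{t'},a_{t'}-w_{t'}\rangle\le\omega(\ell_{t'}+g_{t'})\le4\kappa g_{t'}\log\frac{h_t}{h_{t'}}.$$
Also $h_t-h_{t'}\le h_t\log(h_t/h_{t'})\le g_t\log(h_t/h_{t'})$. Insert both bounds into (2.1) with $x=x_{t'}$ and $y=x_t$. ∎

We count only the atoms that survive until time $T$. The *birth time* of $v\in S_T$ is the largest $t<T$ with $v\notin S_t$. Every atom of $S_T$, except possibly $x_0$, has one. At its birth time $t$, the algorithm takes a FW step with $w_t=v$, and $v$ then stays active until time $T$. Distinct atoms have distinct birth times.

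Put $q=\sqrt{\kappa/2}$ if $\kappa>2$, and $q=\sqrt\kappa$ if $1<\kappa\le2$. Put $\beta=q/(2\kappa)$. Then $q>1$ and $\beta<1/2$. If $\kappa>2$, then $\beta<1/4$.

**Lemma 3.4.** Let $\kappa>1$ and $h_{T-1}\ge\varepsilon>0$. Apart from at most two atoms, $S_T$ splits into classes indexed by the integers $0\le k\le\log_q(LD^2/\varepsilon)$, with the following property. List class $k$ as $v_1,\dots,v_n$ in order of birth. There are affine functions $U_i$ with linear parts $-\langle u_i,\cdot\rangle$, and numbers
$$0\le\tau_1\le\dots\le\tau_n\le E_k:=10\kappa q(\log q)\,(k+1)q^{-k}L/\varepsilon,$$
such that:

(a) $U_i(v_i)\ge1-\beta$, and $|U_i(v)|\le\beta$ for every $v\in S_T$ born before $v_i$;

(b) $\|u_i-u_j\|^2\le|\tau_i-\tau_j|$ for all $i,j$.

*Proof.* Discard the atoms with no birth time or with birth time $0$. Every remaining birth time $t$ satisfies $\varepsilon\le h_t\le g_t\le LD^2$. Let class $k$ consist of the atoms whose birth time satisfies $G\le g_t<qG$, where $G=\varepsilon q^k$.

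For the birth time $t$ of $v_i$, define
$$u_i=\frac{\nabla_t}{G},\qquad U_i(v)=\Big\langle u_i,\frac{a_t+s_t}2-v\Big\rangle,\qquad\tau_i=\frac{10\kappa Lq}{G}\log\frac{qG}{h_t}.$$
On $\operatorname{conv}S_t$ we have $|U_i|\le\ell_t/(2G)\le\beta$. This set contains $x_t$ and every atom of $S_T$ born before $v_i$. Moreover $U_i(v_i)=U_i(x_t)+g_t/G\ge1-\beta$. This proves (a).

Part (b) follows from Lemma 3.3. The bounds on $\tau_i$ follow from the monotonicity of $h_t$ and from $\varepsilon\le h_t<qG$. ∎

For $i<n$, the differences $W_i=U_i-U_{i+1}$ therefore satisfy
$$W_i(v_i)\ge1-2\beta,\qquad|W_i(v)|\le2\beta\ \text{ for }v\in S_T\text{ born before }v_i,\qquad\sum_{i<n}\|u_i-u_{i+1}\|^2\le E_k. \tag{3.6}$$

Let $0<\theta<\theta'\le1$. We call a sequence $(z_i,\psi_i)_{i\le n}$ of points and functions *$(\theta,\theta')$-triangular* if
$$\psi_i(z_i)\ge\theta'\qquad\text{and}\qquad|\psi_i(z_j)|\le\theta\quad(j<i).$$
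Subsequences inherit this property. Changing the function values by at most $\eta<(\theta'-\theta)/2$ gives a $(\theta+\eta,\theta'-\eta)$-triangular sequence.

The next lemma combines the determinant argument used for the eluder dimension (Russo and Van Roy, 2013) with the device of taking entrywise powers (Alon, 2009).

**Lemma 3.5.** Let $(z_i,p_i)_{i\le n}$ be $(\theta,\theta')$-triangular, with $|p_i(z_j)|\le B$ for all $i,j$.

(a) If the $p_i$ lie in a space of dimension at most $N$, then $n\le C\log^2(2+B)$, with $C=C(N,\theta,\theta')$.

(b) If the $p_i$ lie in $\Pi_m$, then $n\le Cm^d\log^{d+1}(2n)\log(2+B)$, with $C=C(d,\theta,\theta')$.

*Proof.* Let $k$ be the least positive integer with $n(\theta/\theta')^{2k}\le1$, so that $k\le C\log(2n)$. Define $r_i\in\mathbb R^n$ by $r_i(j)=(p_i(z_j)/\theta')^k$. Then
$$r_i(i)\ge1,\qquad\sum_{j<i}r_i(j)^2\le1,\qquad\|r_i\|^2\le R:=(B/\theta)^{2k}.$$
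Let $F$ be the span of the $r_i$, and let $y_j$ be the orthogonal projection of the $j$th unit vector onto $F$. Consider the positive definite operators
$$A_i=R^{-1}\mathrm{Id}+\sum_{j<i}y_jy_j^{\top}$$
on $F$. We have $\langle A_ir_i,r_i\rangle\le2$ and $\langle y_i,r_i\rangle\ge1$. By Cauchy–Schwarz,
$$\frac{\det A_{i+1}}{\det A_i}=1+\langle A_i^{-1}y_i,y_i\rangle\ge\frac32.$$
Since $\sum_{j\le n}y_jy_j^\top=\mathrm{Id}$ on $F$, we have $A_{n+1}=(1+R)A_1$. Therefore
$$n\log\tfrac32\le\dim F\cdot\log(1+R)\le Ck\,\dim F\cdot\log(2+B).$$

In (a), $\dim F\le(k+1)^N$. Thus $n\le C\log^{N+1}(2n)\log(2+B)\le C\sqrt n\,\log(2+B)$. In (b), $\dim F\le\dim\Pi_{km}\le(2km)^d$. ∎

Applying this lemma separately on small cubes would lose a logarithm. The following lemma avoids that loss by showing that few cubes carry large values.

**Lemma 3.6.** Let $(z_i,\psi_i)_{i\le n}$ be $(\theta,\theta')$-triangular on $I$. Suppose that $\sup\psi_i-\inf\psi_i\le R$ and $e(\psi_i,Q)\le R2^{-j\nu}$ for all $i$, all $j\ge0$, and all $Q\in\mathcal D_j$. Then
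$$n\le C(1+R)^{d/\nu},\qquad C=C(d,m,\nu,\theta,\theta').$$

*Proof.* Delete the first pair. Each remaining function is at most $1$ in modulus at $z_1$, so $\|\psi_i\|_I\le1+R$.

Put $\eta=(\theta'-\theta)/3$, and let $J\ge0$ be the least integer with $R2^{-J\nu}\le\eta$. It suffices to prove $n\le C2^{Jd}$. Call the cubes of $\mathcal D_J$ *cells*, and assign each index $i$ to one cell $Q_i\ni z_i$. For an occupied cell $Q$, put
$$B(Q)=\max\{\|\psi_i\|_Q:Q_i=Q\}.$$
On $Q$, each $\psi_i$ is within $\eta$ of $\Pi_m$. Lemma 3.5(a) gives
$$\#\{i:Q_i=Q\}\le C\log^2(2+B(Q)). \tag{3.7}$$

Put $b_k=2^{1+k(\nu+1)}$, and call an occupied cell *$k$-large* if $B(Q)\ge b_k$. We claim that for $0\le k\le J$,
$$\#\{k\text{-large cells}\}\le C2^{Jd-k/m}. \tag{3.8}$$

Fix $Q'\in\mathcal D_{J-k}$ containing a $k$-large cell. Let $i$ be the last index with $Q_i\subset Q'$ and $\|\psi_i\|_{Q_i}\ge b_k$. Choose $p\in\Pi_m$ with $\|\psi_i-p\|_{Q'}\le2^{k\nu}$. Then
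$$\|p\|_{Q'}\ge b_k-2^{k\nu}\ge2^{k(\nu+1)}.$$
Every $k$-large cell $Q\subset Q'$ other than $Q_i$ contains a point $z_j$ with $j<i$. At that point,
$$|p(z_j)|\le1+2^{k\nu}\le2^{1-k}\|p\|_{Q'}.$$
The side of $Q$ is $2^{-k}$ times that of $Q'$. So Markov's inequality gives $|p|\le C2^{-k}\|p\|_{Q'}$ on all of $Q$. By the Remez inequality, these cells fill at most a fraction $C2^{-k/m}$ of $Q'$.

Hence $Q'$ contains at most $1+C2^{kd-k/m}$ cells that are $k$-large. The term $1$ can be absorbed because $d\ge1/m$. Summing over the $2^{(J-k)d}$ cubes $Q'$ proves (3.8).

Finally, $B(Q)\le1+R<b_J$ for every occupied cell. By (3.7) and (3.8),
$$n\le C2^{Jd}\Big(1+\sum_{k\ge0}(k+1)^22^{-k/m}\Big)\le C2^{Jd}.\qquad∎$$

We now prove the two theorems, beginning with the second.

*Proof of Theorem 3.2.* Fix a class $v_1,\dots,v_n$ of Lemma 3.4 with $n\ge3$. Write $v_i=\varphi(z_i)$, $E=E_k$, and $Y=Y_k=2+M^2E_k$.

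**Case (A).** By (3.6), at least $n-1-n/4\ge n/4$ indices $i<n$ satisfy $\|u_i-u_{i+1}\|^2\le4E/n$. For these indices, the pairs $(z_i,W_i\circ\varphi)$ form a $(2\beta,1-2\beta)$-triangular sequence. By regularity, Lemma 3.6 applies with $R=2M\sqrt{E/n}$. Thus
$$n\le C\big(1+M\sqrt{E/n}\big)^{d/\nu}.$$
If $n\ge M^2E$, this gives $n\le C$. Otherwise it gives $n^{1+d/(2\nu)}\le C(M^2E)^{d/(2\nu)}$. In both cases,
$$n\le CY^\alpha. \tag{3.9}$$

**Case (B).** Here $\beta$ may exceed $1/4$, so we work with the $U_i$ themselves. Let $j$ be the least integer with $2^{j(d+2\nu)}\ge Y$. Then
$$2^{jd}\le CY^\alpha,\qquad M^2E\,2^{-2j\nu}\le Y^\alpha.$$
Put $\eta=(1-2\beta)/3$. For $Q\in\mathcal D_j$, define the seminorm $|u|_Q=e(\langle u,\varphi\rangle,Q)$.

Assign each index $1<i<n$ to one cube of $\mathcal D_j$ containing $z_i$. Scan the indices assigned to $Q$ in increasing order and split them into *runs*. A new run begins at $i$ when $|u_i-u_{i_0}|_Q>\eta$, where $i_0$ is the first index of the current run.

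We first bound the length of a run. For $1<i,l<n$, Lemma 3.4 gives
$$|U_i(v_l)|\le|U_n(v_l)|+|(U_i-U_n)(v_1)|+M\|u_i-u_n\|\le3\beta+M\sqrt E.$$
Within a run, each $U_i\circ\varphi$ is within $\eta$, on $Q$, of the space $\Pi_m+\operatorname{span}\{U_{i_0}\circ\varphi\}$. The pairs $(z_i,U_i\circ\varphi)$ are $(\beta,1-\beta)$-triangular. By Lemma 3.5(a), each run has length at most $C\log^2Y$.

We count the runs by the Rademacher–Menshov dyadic decomposition. Let $\Gamma=1+\log_2n$. Let $\mathcal J$ be the family of intervals $[c2^r,(c+1)2^r]\subset[1,n]$ with integers $c,r\ge0$. These have at most $\Gamma$ different lengths, so Lemma 3.4(b) gives
$$\sum_{[i,i']\in\mathcal J}\|u_i-u_{i'}\|^2\le\Gamma E.$$
Suppose $Q$ has $r_Q\ge1$ runs. The first indices of consecutive runs bound $r_Q-1$ non-overlapping intervals, and the increment of $u$ across each has seminorm greater than $\eta$. Each such interval is a union of at most $2\Gamma$ non-overlapping members of $\mathcal J$. The triangle and Cauchy–Schwarz inequalities give
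$$(r_Q-1)\eta^2\le2\Gamma\sum_{[i,i']\in\mathcal J}|u_i-u_{i'}|_Q^2.$$
Summing over $Q$ and using (2.2), we obtain
$$\sum_Qr_Q\le2^{jd}+2\eta^{-2}\Gamma^2M^2E\,2^{-2j\nu}\le C\Gamma^2Y^\alpha.$$
Therefore $n\le C\Gamma^2Y^\alpha\log^2Y$. Since $\Gamma^2\le C\sqrt n$, this implies $n\le CY^2$, and hence $\Gamma\le C\log Y$. Thus
$$n\le CY^\alpha\log^4Y. \tag{3.10}$$

**Summation over classes.** Bounds (3.9) and (3.10) are trivial for $n\le2$. Since $D\le M$, there are at most $C\log X$ classes. Moreover $Y_k\le CX$, and
$$\sum_kY_k^\alpha\le C\log X+CX^\alpha\sum_{k\ge0}\big((k+1)q^{-k}\big)^\alpha\le CX^\alpha.$$
This proves both bounds on $|S_T|$. For (3.5), we may assume $h_T>0$. Take $\varepsilon=h_T$, and note that $X\le2LM^2/h_T$ by (3.3). ∎

*Proof of Theorem 3.1.* The iteration bound follows TTP. By smoothness (their Lemma 3.4), a step that is not a drop step decreases $f$ by at least
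$$\min\Big\{\frac{\langle\nabla_t,d_t\rangle^2}{2LD^2},\ \frac{\langle\nabla_t,d_t\rangle}2\Big\}.$$
By (3.2) and (3.3), each such step with $t\ge1$ increases $1/h_t$ by at least $1/(2\kappa^2LD^2)$. The value $1/h_1$ is also at least this large. Drop steps cannot outnumber FW steps, so $1/h_T\ge T/(4\kappa^2LD^2)$.

For (3.4), partition $V$ into $N(\rho)$ sets of diameter at most $\rho$. From each set, discard the earliest-born atom among those classified by Lemma 3.4. Also discard the last atom of each class.

Every remaining atom $v_i$ is within distance $\rho$ of an atom $v\in S_T$ born before it. By (3.6),
$$0<1-4\beta\le W_i(v_i)-W_i(v)\le\rho\|u_i-u_{i+1}\|.$$
So class $k$ has at most $\rho^2E_k/(1-4\beta)^2$ remaining atoms. Finally, $\sum_kE_k\le CL/\varepsilon$, and there are at most $C\log(2+LD^2/\varepsilon)$ classes. This proves (3.4).

If $V$ is compact, multiply (3.4) by $\varepsilon$, let $\varepsilon\to0$, and then let $\rho\to0$. ∎

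**Remark 3.1 (Line search for other objectives).** If $f$ is $\sigma$-strongly convex, the line search step is at most $L/\sigma$ times the short step. So (3.1) holds with $\sigma/(2L)$ in place of $1/2$, and the sparsity bounds hold with constants depending also on $L/\sigma$.

For line search on an arbitrary smooth convex $f$, inequality (2.1) still gives $\|\nabla_t-\nabla_{t'}\|^2\le2L(g_t+g_{t'})$. The proof of Case (A), with $R^2=CLM^2/G$, then gives the weaker bound $|S_T|\le CX^{d/(2\nu)}$.

### 3.3 Lazified version of BPCG

The lazified algorithm (Algorithm 2 of TTP) maintains an estimate $\Phi_t$, starting from $\Phi_0=g_0/2$. If $\ell_t\ge\Phi_t$, it takes a pairwise step without calling the LMO. Otherwise it calls the LMO and takes a FW step if $g_t\ge\Phi_t/J$. If that test also fails, it keeps $x_t$ and halves $\Phi_t$ (*gap step*). TTP take $J\ge1$, whereas we take $J=1/\kappa$.

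**Theorem 3.7.** With the step sizes of Section 3.1, the bounds on $|S_T|$ in Theorems 3.1 and 3.2 hold for the lazified algorithm with $J=1/\kappa$.

*Proof.* At a FW step, $\ell_t<\Phi_t\le g_t/\kappa$. The inequality $h_t\le2\kappa\Phi_t$ holds initially and after each gap step, so it holds always. Thus (3.2) holds at all pairwise and FW steps, with $h_t/(2\kappa)$ in place of $h_t/\kappa$. Gap steps move no weight. Hence Lemma 3.3 holds with twice the constant.

The first step that is not a gap step is a FW step from $x_0$, and (3.3) holds after it. In Lemma 3.4 we discard the atom born at that step. The rest of the argument is unchanged. ∎

### 3.4 Sparsity control is necessary

When $\kappa=1$, a new atom may be only marginally better than an active one. The following example shows that this can destroy the sparsity bound.

**Proposition 3.8.** There is a compact set $V\subset[0,1]^2$ with the following property. For every $n\ge1$ there is a $1$-smooth convex quadratic $f$ for which Algorithm 1, with $\kappa=1$ and short steps, has $|S_n|=n+1$ and $h_n\ge\frac12\,10^{-4}n^{-3}$.

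With $\varphi$ the identity, such a set is strongly $\nu$-regular for every $\nu$. For $\nu=3$, either case of Theorem 3.2 would give $|S_n|=O(n^{3/4}\log^4n)$. Both cases therefore fail for $\kappa=1$.

*Proof.* Put $v(z)=(1-z^2/2,\,z)$ and $V=\{0\}\cup v([0,1])$. Let $x_0=0$, $L=1$, $\varepsilon=10^{-4}n^{-3}$, $\delta=1/(4n)$, and
$$f(x)=-\varepsilon\big(x^{(1)}+x^{(2)}\big)+\tfrac\delta2\big(x^{(2)}\big)^2.$$
Then $\nabla_t=-\varepsilon(1,z_t)$, where $z_t=1-\delta x_t^{(2)}/\varepsilon$, and
$$-\langle\nabla_t,v(z)\rangle=\varepsilon\big(1+z_t^2/2-(z-z_t)^2/2\big).$$

We show by induction that each step $t\le n$ is a FW step towards $v(z_t)$, with $\lambda_t\in[\varepsilon/2,2\varepsilon]$. Suppose this holds before time $t$. Then both coordinates of $x_0,\dots,x_t$ lie in $[0,2\varepsilon n]$, so $z_0,\dots,z_t\in[1/2,1]$ and $w_t=v(z_t)$. For $j<t$,
$$z_j-z_{j+1}=\frac\delta\varepsilon\,\lambda_j\big(z_j-x_j^{(2)}\big)\ge\frac\delta8.$$
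The away atom is $0$, and $\delta^2/128>4\varepsilon n$. Hence
$$\ell_t\le\varepsilon\big(1+z_t^2/2-\delta^2/128\big)<\varepsilon\big(1+z_t^2/2-4\varepsilon n\big)\le g_t,$$
so step $t$ is a FW step. Since $g_t/\varepsilon\in[1,3/2]$ and $\|x_t-w_t\|^2\in[0.9,1.3]$, its size lies in $[\varepsilon/2,2\varepsilon]$. This completes the induction.

The added atoms are distinct and none is removed, so $|S_n|=n+1$. Finally, $h_n\ge f(x_n)-f(v(0))\ge\varepsilon(1-4\varepsilon n)\ge\varepsilon/2$. ∎

## 4 Application to kernel quadrature

Let $K$ be a continuous, strictly positive definite kernel on $\mathbb R^d$, with reproducing kernel Hilbert space $\mathcal H_K$. Let $\mu$ be a Borel probability measure on a compact set $\Omega$, and put $\mu_K=\int K(y,\cdot)\,d\mu(y)$. The MMD $\gamma_K(\xi,\mu)=\|\xi_K-\mu_K\|$ is the worst-case error of the quadrature rule $\xi$ over the unit ball of $\mathcal H_K$.

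Kernel herding is the case
$$V=\{K(y,\cdot):y\in\Omega\},\qquad f(x)=\|x-\mu_K\|^2.$$
Here $L=2$, and $f^*=0$ because $\mu_K\in P$. With line search, Algorithm 1 becomes Algorithm 3 of TTP with the factor $\kappa$ inserted. The iterate $x_T$ represents a probability measure $\xi_T$ with $n_T=|S_T|$ nodes, and $h_T=\gamma_K(\xi_T,\mu)^2$. By Theorem 3.1, $h_T=O(1/T)$.

### 4.1 Matérn kernel case

For the Matérn kernel with parameter $\nu$, the space $\mathcal H_K$ is norm equivalent to $H^s(\mathbb R^d)$ with $s=\nu+d/2$ (Wendland, 2004).

**Theorem 4.1.** Suppose that $\mathcal H_K$ embeds continuously in $H^s(\mathbb R^d)$, where $s>d/2$. Then for every $\mu$ and every $T\ge1$,
$$\gamma_K(\xi_T,\mu)\le\begin{cases}C\,n_T^{-s/d}&\text{if }\kappa>2,\\[2pt] C\,n_T^{-s/d}\log^{4s/d}(2n_T)&\text{if }1<\kappa\le2.\end{cases}$$
The constant does not depend on $\mu$ or $T$.

*Proof.* Map $I$ affinely onto a cube containing $\Omega$, and compose with $y\mapsto K(y,\cdot)$ to obtain $\varphi$. By the reproducing property and Section 2, $V$ is strongly $(s-d/2)$-regular. Thus $\alpha=d/(2s)$, and the first bound is (3.5).

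For the second, assume $h_T>0$ and apply Case (B) with $\varepsilon=h_T$. Either $X\ge n_T^{1/\alpha}$, or $\log X\le C\log(2n_T)$. In both cases $X^\alpha\ge n_T/(C\log^4(2n_T))$. Now use $h_T\le2LM^2/X$. ∎

**Remark 4.1 (Optimality).** Suppose that $K$ is a Matérn kernel and $\mu$ has a density bounded below by a positive constant on some cube. Then every rule with $n$ nodes and arbitrary real weights has error at least $cn^{-s/d}$.

This is the classical bump function argument (Novak, 1988). Divide the cube into $r^d$ equal subcubes, where $r=\lceil(2n)^{1/d}\rceil$. Place a rescaled nonnegative smooth bump in each subcube whose interior contains no node. The sum vanishes at the nodes, has integral at least $c$, and has $H^s$ norm at most $Cr^s$.

For $\kappa>2$, every BPCG iterate is therefore within a constant factor of the best rule of its size. In particular, the exponent in (3.5) cannot be improved. For $d=2$ and $\nu=3/2,\,5/2$, the rates are $n^{-5/4}$ and $n^{-7/4}$.

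### 4.2 Gaussian kernel

**Theorem 4.2.** Let $K(x,y)=\exp(-\|x-y\|^2)$, $\Omega\subset[-1,1]^d$, and $\kappa>1$. Suppose that $\gamma_K(\xi_T,\mu)\ge e^{-\zeta}$, where $\zeta\ge100$.

(a) For every $\mu$, we have $n_T\le C\zeta^{d+1}\log\zeta$, with $C=C(d,\kappa)$.

(b) If $\Omega=[-1,1]^d$ and $\mu$ has density at least $c_0>0$, then
$$n_T\le C\,\zeta^d\,\frac{(\log\log\zeta)^{d+1}}{(\log\zeta)^{d-1}},\qquad C=C(d,\kappa,c_0).$$

For $d\ge2$, the bound in (b) is $o(\zeta^d)$. Hence, for every $A>0$,
$$\gamma_K(\xi_T,\mu)\le C_A\exp\big(-A\,n_T^{1/d}\big).$$

*Proof.* List the nodes that have a birth time as $z_1,\dots,z_n$, in order of birth. Then $n\ge n_T-1$. For the birth time $t$ of $z_i$, put
$$\psi_i(y)=\frac{\langle\nabla_t,\,x_t-K(y,\cdot)\rangle}{g_t}.$$
By (3.2), the sequence $(z_i,\psi_i)$ is $(1/\kappa,1)$-triangular. Up to an additive constant, $\psi_i$ is an element of $\mathcal H_K$ of norm $2\sqrt{h_t}/g_t\le2e^\zeta$. Also $|\psi_i|\le4e^\zeta$. Put $\eta=(1-1/\kappa)/5$.

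(a) By the reproducing property, the $k$th derivative of $u\in\mathcal H_K$ in a unit direction is bounded by
$$\sqrt{(2k)!/k!}\,\|u\|\le2^k\sqrt{k!}\,\|u\|.$$
So the Taylor polynomial $p_i$ of $\psi_i$ at $0$ of degree $k-1$ satisfies
$$\|\psi_i-p_i\|_{[-1,1]^d}\le\frac{2e^\zeta(2\sqrt d)^k}{\sqrt{k!}}.$$
This is at most $\eta$ for $k=\lceil C_1\zeta/\log\zeta\rceil$, if $C_1=C_1(d,\kappa)\ge1$ is large enough. Lemma 3.5(b) now gives $n\le Ck^d\zeta\log^{d+1}(2n)$. This forces $\log(2n)\le C\log\zeta$, and (a) follows.

(b) The definition of $w_t$ gives $\psi_i\le1$ on $\Omega$. Moreover $\int\psi_i\,d\mu=2h_t/g_t\ge0$. Hence $\int|\psi_i|\,d\mu\le2$, and so $\int_\Omega|p_i|\,dy\le3/c_0$. Nikolskii's inequality gives $\|p_i\|_\Omega\le Ck^{2d}$.

Substitute $y=(\cos\omega_1,\dots,\cos\omega_d)$, so that $p_i$ becomes a trigonometric polynomial $\tilde p_i$ of degree at most $k$ in each variable. Put $r=\lceil\log k\rceil$, and divide $[0,\pi]^d$ into at most $C(k/r)^d$ cubes of side at most $r/k$. On each cube, Bernstein's inequality bounds the error of the Taylor polynomial of $\tilde p_i$ of degree $m-1$ by
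$$Ck^{2d}\,\frac{(dr)^m}{m!}.$$
This is at most $\eta$ for $m=\lceil C_2r\rceil$, if $C_2$ is large enough.

The $n_Q$ nodes assigned to a cube $Q$ thus carry a $(1/\kappa+2\eta,\,1-2\eta)$-triangular sequence in $\Pi_m$, bounded by $Ck^{2d}$. Lemma 3.5(b) gives $n_Q\le Cr^{d+1}\log^{d+1}(2n_Q)$, and therefore $n_Q\le Cr^{d+1}\log^{d+1}r$. Summing over the cubes gives $n\le Ck^d\,r\log^{d+1}r$, which is (b). ∎

## 5 Conclusion

With a constant scaling factor above $2$, BPCG adapts to the compactness and smoothness of its atoms. In Sobolev spaces it produces positive quadrature rules of optimal order at every iteration. The analysis uses two facts: each surviving atom is separated from its predecessors by the gradient at its birth, and the movement of the gradient is controlled by the decrease of the objective.

We have not improved the order of the bounds on iterations or LMO calls. We do not know whether the logarithms are needed for $1<\kappa\le2$. Proposition 3.8 excludes a general theorem for $\kappa=1$, but it leaves open whether the unscaled rule with line search is optimal for particular kernels.
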